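\documentclass[reqno,a4paper]{amsart}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\indbr}[1]{1_{\{#1\}}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Med}{Med}
\DeclareMathOperator{\Var}{Var}
\newcommand*{\cTbar}{\overline{\mathcal{T}}}
\newcommand*{\Tbar}{\overline{\mathbf{T}}\vphantom{\mathbf{T}}}

\begin{document}

\title[From convex Poincar\'e to weak transportation]{A short route from the convex Poincar\'e inequality to weak transportation inequalities}
\author{Claude}
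\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Adamczak and Strzelecki: a probability measure on $\RR^n$ satisfies the Poincar\'e inequality for convex functions exactly when it satisfies a weak transportation inequality with a quadratic-linear cost.

The proof needs neither modified log-Sobolev inequalities nor Hamilton--Jacobi equations. It consists of a pointwise comparison between a convex function and its infimum convolution, and of two exponential moment estimates.

We also obtain the optimal constant in the quadratic part of the cost, and show by an example that the cost has to depend on the dimension. The example answers two questions of Adamczak and Strzelecki in the negative.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Talagrand \cite{Tal} and Maurey \cite{Maurey} it has been known that convex functions concentrate under many measures, discrete ones among them, for which general Lipschitz functions do not. The functional and transportation inequalities behind classical concentration have counterparts in this convex theory. This note concerns the counterpart of the theorem of Bobkov, Gentil, and Ledoux \cite{BGL}, which identifies the Poincar\'e inequality with a transportation inequality for a quadratic-linear cost.

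Throughout, $X$ is a random vector in $\RR^n$ with law $\mu$, and $|\cdot|$ is the Euclidean norm. The \emph{convex Poincar\'e inequality} with constant $\lambda>0$ is the requirement that
\begin{equation}\label{eq:P}
\Var f(X)\le\frac1\lambda\,\EE|\nabla f(X)|^2\qquad\text{for every convex } f\colon\RR^n\to\RR.
\end{equation}
Here $|\nabla f(x)|=\limsup_{y\to x}|f(y)-f(x)|/|y-x|$, and the variance is infinite if $f(X)$ is not square integrable. In particular \eqref{eq:P} forces $\EE|X|^2<\infty$.

We turn to transportation. For $C,D>0$ put
\begin{equation*}
\theta_{C,D}(x)=\sup_{|p|\le D}\Bigl\{\langle p,x\rangle-\frac C2|p|^2\Bigr\}=
\begin{cases}
|x|^2/(2C)&\text{if }|x|\le CD,\\
D|x|-CD^2/2&\text{if }|x|>CD.
\end{cases}
\end{equation*}
Let $\cP_1$ be the set of probability measures on $\RR^n$ with a finite first moment. The relative entropy is $H(\nu|\mu)=\int\log\frac{d\nu}{d\mu}\,d\nu$ if $\nu\ll\mu$, and $+\infty$ otherwise. The following notions come from \cite{GRST,GRSST}.

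\begin{definition}
Let $\theta=\theta_{C,D}$. The weak transport cost between $\nu_1,\nu_2\in\cP_1$ is
\[
\cTbar_\theta(\nu_2|\nu_1)=\inf\EE\,\theta\bigl(Y_1-\EE(Y_2|Y_1)\bigr),
\]
where $(Y_1,Y_2)$ ranges over pairs with $Y_1\sim\nu_1$ and $Y_2\sim\nu_2$. A measure $\mu\in\cP_1$ satisfies
\begin{itemize}
\item $\Tbar^+_\theta$ if $\cTbar_\theta(\nu|\mu)\le H(\nu|\mu)$ for all $\nu\in\cP_1$,
\item $\Tbar^-_\theta$ if $\cTbar_\theta(\mu|\nu)\le H(\nu|\mu)$ for all $\nu\in\cP_1$,
\item $\Tbar_\theta$ if both of these hold.
\end{itemize}
\end{definition}

For $n=1$ the next theorem is due to Gozlan, Roberto, Samson, Shu, and Tetali \cite{GRSST} and, in a dual form, to Feldheim, Marsiglietti, Nayar, and Wang \cite{FMNW}. Adamczak and Strzelecki proved it in all dimensions \cite[Theorem 1.3]{AS}.

\begin{theorem}[Adamczak--Strzelecki]\label{thm:AS}
A probability measure $\mu$ on $\RR^n$ satisfies \eqref{eq:P} for some $\lambda>0$ if and only if it satisfies $\Tbar_{\theta_{C,D}}$ for some $C,D>0$.
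\end{theorem}

The proof in \cite{AS} is the only one we know for $n\ge2$. It starts from bounds on the upper and lower tails of convex functions. From these it derives two modified log-Sobolev inequalities in the style of \cite{BL}, one for convex and one for concave functions. It then smooths the measure by Gaussian convolution and integrates each inequality along a Hamilton--Jacobi semigroup, as in \cite{BGL}.

We go directly from \eqref{eq:P} to the dual forms of $\Tbar^\pm_\theta$, without any of these steps. The only substantial result we quote is the Kantorovich duality for weak costs, on which \cite{AS} also relies. What we prove is the following more precise statement. It contains Theorem~\ref{thm:AS}: fix $C>1/\lambda$ and take $D$ small.

\begin{theorem}\label{thm:main}
Let $\mu$ be a probability measure on $\RR^n$.
\begin{itemize}
\item[(a)] If \eqref{eq:P} holds, then $\mu$ satisfies $\Tbar^-_{\theta_{C,D}}$ whenever $0<D<2\sqrt\lambda$ and $C\ge(\sqrt\lambda-D/2)^{-2}$.
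\item[(b)] If \eqref{eq:P} holds and $C>1/\lambda$, then $\mu$ satisfies $\Tbar^+_{\theta_{C,D}}$ for all sufficiently small $D>0$.
\item[(c)] If $\mu$ satisfies $\Tbar^+_{\theta_{C,D}}$, then \eqref{eq:P} holds with $\lambda=1/C$.
\end{itemize}
\end{theorem}

\begin{remark}
Thus the infimum of the constants $C$ for which $\Tbar_{\theta_{C,D}}$ holds with some $D>0$ is the reciprocal of the best constant in \eqref{eq:P}. The constants in (a) are dimension free and improve those of \cite[Corollary 4.3]{AS}. In (b) one can take $C=2/\lambda$ and $D=\sqrt{\lambda/n}/52$, and for bounded $C\lambda$ the order $n^{-1/2}$ is best possible (Propositions~\ref{prop:constants} and~\ref{prop:example}).
\end{remark}

\begin{remark}
Several ingredients have earlier sources. The closest argument in spirit is that of \cite{FMNW} on the real line. Following \cite{Maurey}, it also estimates the infimum convolution pointwise, by means of a one-dimensional discrete gradient. Proposition~\ref{prop:upper} is a variant of the doubling argument of Aida and Stroock \cite{AidaStroock}; see also \cite[Proposition 4.1]{BL} and \cite[Remark 2.3]{AS}. The difference is that we retain the $L^2$ norm of the gradient instead of its supremum. The idea of controlling a convex function from below by supporting hyperplanes and the tail of $|X|$, used in Proposition~\ref{prop:lower}, is taken from \cite[Lemma 2.4]{AS}. Part (c) is the usual linearization, as in \cite{Maurey,AS}.
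\end{remark}

Section~\ref{sec:prelim} recalls the duality and gives the pointwise comparison. Section~\ref{sec:exp} contains the two exponential estimates, and Section~\ref{sec:proof} completes the proof. The last two sections are supplements: they give explicit constants and the example.

\section{Preliminaries on infimum convolution and duality}\label{sec:prelim}

We write $\EE f$ for $\EE f(X)$ and $\|\cdot\|_p$ for the norm of $L^p(\mu)$. Recall that for convex $f\colon\RR^n\to\RR$ the number $|\nabla f(x)|$ is the largest length of a subgradient of $f$ at $x$. In particular,
\begin{equation}\label{eq:support}
f(y)\ge f(x)-|\nabla f(x)|\,|x-y|,\qquad x,y\in\RR^n.
\end{equation}
Fix $\theta=\theta_{C,D}$. Let $\cF$ be the class of convex Lipschitz functions on $\RR^n$ that are bounded from below, and for $f\in\cF$ let
\[
Qf(x)=\inf_{y\in\RR^n}\{f(y)+\theta(x-y)\}.
\]
Then $Qf$ is convex and bounded from below. It is $D$-Lipschitz because $\theta$ is.

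\subsection{Dual formulation}
The duality theorem of Gozlan, Roberto, Samson, and Tetali \cite[Theorem 2.11(3)]{GRST} applies to every convex cost $\theta\colon\RR^n\to[0,\infty)$ with $\theta(x)\ge a|x|+b$ for some $a>0$ and $b\in\RR$, and so to ours. It states that
\begin{equation}\label{eq:duality}
\cTbar_\theta(\nu_2|\nu_1)=\sup_{f\in\cF}\Bigl\{\int Qf\,d\nu_1-\int f\,d\nu_2\Bigr\},\qquad\nu_1,\nu_2\in\cP_1.
\end{equation}
The following consequence, in the manner of Bobkov and G\"otze \cite{BG}, is known from \cite{GRST,GRSST}.

\begin{lemma}\label{le:dual}
Let $\mu\in\cP_1$.
\begin{itemize}
\item[(i)] If $\EE e^{Qf}\le e^{\EE f}$ for all $f\in\cF$, then $\mu$ satisfies $\Tbar^-_\theta$.
\item[(ii)] $\mu$ satisfies $\Tbar^+_\theta$ if and only if $\EE e^{-f}\le e^{-\EE Qf}$ for all $f\in\cF$.
\end{itemize}
\end{lemma}

\begin{proof}
For Lipschitz $\varphi$ and $\nu\in\cP_1$, Jensen's inequality gives
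\[
\int\varphi\,d\nu-H(\nu|\mu)\le\log\EE e^\varphi.
\]
If $\varphi$ is bounded from above, equality is attained by the measure $\nu\in\cP_1$ proportional to $e^\varphi\mu$. Combine this with \eqref{eq:duality}, taking $\varphi=Qf$ in (i) and $\varphi=-f$ in (ii).
\end{proof}

\subsection{A pointwise comparison}
The next lemma takes the place of the Hamilton--Jacobi equation. It is a form of the classical identity $(Qf)^*=f^*+\theta^*$ for Legendre transforms, and it depends on convexity.

\begin{lemma}\label{le:pointwise}
If $f\in\cF$ and $g=Qf$, then for all $x,y\in\RR^n$,
\begin{equation}\label{eq:two-point}
f(x)\ge g(y)+\frac C2|\nabla g(y)|^2-|\nabla g(y)|\,|x-y|.
\end{equation}
In particular, $f\ge g+\frac C2|\nabla g|^2$.
\end{lemma}

\begin{proof}
Let $p$ be a subgradient of $g$ at $y$ with $|p|=|\nabla g(y)|$. Since $|p|\le D$, we have $\theta(Cp)=\frac C2|p|^2$, and so
\[
f(x)+\frac C2|p|^2\ge g(x+Cp)\ge g(y)+\langle p,x-y\rangle+C|p|^2.\qedhere
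\]
\end{proof}

\section{From convex Poincar\'e to exponential moments}\label{sec:exp}

In this section $\mu$ satisfies \eqref{eq:P}, $g$ is a convex Lipschitz function, and
\[
\sigma^2=\EE|\nabla g|^2.
\]

\subsection{The upper estimate}

\begin{proposition}\label{prop:upper}
If $g\in\cF$ is $L$-Lipschitz with $L<2\sqrt\lambda$, then
\[
\log\EE e^{g}\le\EE g+\frac{\sigma^2}{2(\sqrt\lambda-L/2)^2}.
\]
\end{proposition}

\begin{proof}
Adding a constant, we may assume that $g\ge0$. Let $N\ge2$ be a power of two and let $h=1+g/N$. For each integer $p\ge1$ the function $h^p$ is convex, and $|\nabla h^p|=\frac pNh^{p-1}|\nabla g|$. Hence \eqref{eq:P} shows, by induction on $p$, that $h^p\in L^2(\mu)$.

Let $p\le N/2$ and $F=h^p$. As $h\ge1$,
\[
|\nabla F|\le\frac pN|\nabla g|\,F\le\frac pN|\nabla g|\,\EE F+\frac L2|F-\EE F|.
\]
By \eqref{eq:P} and the triangle inequality in $L^2(\mu)$,
\[
(\sqrt\lambda-L/2)\,\|F-\EE F\|_2\le\frac pN\,\sigma\,\EE F.
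\]
With $K=\sigma^2/(\sqrt\lambda-L/2)^2$ this says that $\EE F^2\le(1+Kp^2/N^2)(\EE F)^2$, whence
\[
\|h\|_{2p}\le e^{Kp/(2N^2)}\|h\|_p.
\]
Multiplying over $p=1,2,4,\dots,N/2$ gives $\|h\|_N\le e^{K/(2N)}\EE h$. Therefore
\[
\EE(1+g/N)^N\le e^{K/2}(1+\EE g/N)^N\le e^{K/2+\EE g},
\]
and Fatou's lemma finishes the proof as $N\to\infty$.
\end{proof}

\subsection{The lower estimate}
Here we use the function
\[
R(x)=\bigl(\EE|x-X|^2\bigr)^{1/2},
\]
which is nonnegative, convex, and $1$-Lipschitz. Proposition~\ref{prop:upper} shows that $\EE e^{\sqrt\lambda R}<\infty$.

\begin{proposition}\label{prop:lower}
Let $g$ be convex and $D$-Lipschitz with $\EE g=0$. Suppose that $C,r>0$ satisfy
\begin{equation}\label{eq:condition}
e^{\sigma r}\Bigl(\frac1{\sqrt\lambda}+\frac{CD}2\Bigr)^2+\EE R^2e^{DR}\indbr{R>r}\le C.
\end{equation}
Then $\EE\exp\bigl(-g-\frac C2|\nabla g|^2\bigr)\le1$.
\end{proposition}

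\begin{proof}
Put $u=g+\frac C2|\nabla g|^2$. Then $\EE u=C\sigma^2/2$, while \eqref{eq:P} and $|\nabla g|\le D$ give $\|u\|_2\le\sigma(\lambda^{-1/2}+CD/2)$. By \eqref{eq:support} and the Cauchy--Schwarz inequality,
\[
g(x)\ge\EE\bigl(g(X)-|\nabla g(X)|\,|x-X|\bigr)\ge-\sigma R(x).
\]
So the negative part of $u$ satisfies $u_-\le\sigma R\le DR$. Taylor's formula now yields
\[
e^{-u}\le1-u+\frac12u^2e^{u_-}\le1-u+\frac12e^{\sigma r}u^2+\frac12\sigma^2R^2e^{DR}\indbr{R>r}.
\]
For the second inequality, note that either $u_-\le\sigma r$, or else $R>r$ and $|u|=u_-$. Taking expectations and using \eqref{eq:condition}, we get $\EE e^{-u}\le1-C\sigma^2/2+C\sigma^2/2=1$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Let $f\in\cF$ and $g=Qf$. Proposition~\ref{prop:upper} with $L=D$, followed by Lemma~\ref{le:pointwise}, gives
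\[
\log\EE e^{g}\le\EE\Bigl(g+\frac C2|\nabla g|^2\Bigr)\le\EE f.
\]
By Lemma~\ref{le:dual}(i), $\Tbar^-_\theta$ holds.

(b) Since $\EE e^{\sqrt\lambda R}<\infty$, we can fix $r>0$ with
\[
\frac1\lambda+\EE R^2e^{\sqrt\lambda R/2}\indbr{R>r}<C.
\]
As $\sigma\le D$, once $D$ is small enough the condition \eqref{eq:condition} holds for all convex $D$-Lipschitz functions $g$ simultaneously. Let $f\in\cF$ and $g=Qf$. Adding a constant to $f$, we may assume that $\EE g=0$. Lemma~\ref{le:pointwise} and Proposition~\ref{prop:lower} give
\[
\EE e^{-f}\le\EE\exp\Bigl(-g-\frac C2|\nabla g|^2\Bigr)\le1=e^{-\EE Qf}.
\]
By Lemma~\ref{le:dual}(ii), $\Tbar^+_\theta$ holds.

(c) Let $f\in\cF$ with $\EE f=0$, and let $\eps>0$ be so small that $\eps f$ is $D$-Lipschitz. The definition of $\theta$ gives $s|z|\le\theta(z)+Cs^2/2$ for $0\le s\le D$. Together with \eqref{eq:support} this shows that $Q(\eps f)\ge\eps f-\frac C2\eps^2|\nabla f|^2$. So, by Lemma~\ref{le:dual}(ii),
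\[
\EE\bigl(e^{-\eps f}-1+\eps f\bigr)\le\exp\Bigl(\frac C2\eps^2\,\EE|\nabla f|^2\Bigr)-1.
\]
The integrand is nonnegative. Dividing by $\eps^2$ and using Fatou's lemma, we obtain $\EE f^2\le C\,\EE|\nabla f|^2$. This proves \eqref{eq:P} on $\cF$.

For a general convex $f$ and $k\ge|\nabla f(0)|$, let $f_k(x)=\inf_y\{f(y)+k|x-y|\}$. This is a convex $k$-Lipschitz minorant of $f$. If $|\nabla f(x)|\le k$, then $f_k(x)=f(x)$ by \eqref{eq:support}, so the subgradients of $f_k$ at $x$ are subgradients of $f$. Thus $f_k\to f$ pointwise and $|\nabla f_k|\le|\nabla f|$ everywhere. The same is true of $\max(f_k,-k)\in\cF$. It remains to apply Fatou's lemma in the formula $\Var f(X)=\frac12\EE(f(X)-f(X'))^2$, where $X'$ is an independent copy of $X$.
\end{proof}

\section{Explicit constants}\label{sec:constants}

The same estimates give numerical values for $C$ and $D$. Assume \eqref{eq:P} and put
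\[
\rho=\|R\|_2=\bigl(2\,\EE|X-\EE X|^2\bigr)^{1/2},\qquad r=2\rho+\frac{10}{\sqrt\lambda}.
\]
Applying \eqref{eq:P} to the coordinates gives $\rho^2\le2n/\lambda$, so $r\le13\sqrt{n/\lambda}$.

\begin{proposition}\label{prop:constants}
The measure $\mu$ satisfies $\Tbar_{\theta_{C,D}}$ for each of the pairs
\[
(C,D)=\Bigl(\frac2\lambda,\frac1{4r}\Bigr)\qquad\text{and}\qquad(C,D)=\Bigl(4r^2,\frac{\sqrt\lambda}{20}\Bigr).
\]
\end{proposition}

\begin{proof}
Replacing $X$ by $\sqrt\lambda X$, we may assume that $\lambda=1$. Both pairs then have $C\ge2$ and $D\le1/20$, so $\Tbar^-_\theta$ follows from Theorem~\ref{thm:main}(a). For $\Tbar^+_\theta$, let $f\in\cF$ and $g=Qf$ with $\EE g=0$ and $\sigma^2=\EE|\nabla g|^2$. We have to show that $\EE e^{-f}\le1$.

Proposition~\ref{prop:upper} gives
\begin{equation}\label{eq:R}
\log\EE e^{tR}\le t\rho+2t^2,\qquad0\le t\le1.
\end{equation}
On $\{R>r\}$ the quantity $s=R-\rho$ satisfies $s\ge10$ and $R\le2s$. Hence on this set $R^2e^{DR}\le4s^2e^{s/10}\le400e^{-9}e^s$, and \eqref{eq:R} with $t=1$ yields
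\[
\EE R^2e^{DR}\indbr{R>r}\le400e^{-7}<0.4.
\]

Suppose that $\sigma r\le1/4$, which is automatic for the first pair. Since $e^{1/4}(1.05)^2+0.4<2$, the condition \eqref{eq:condition} holds with $2$ in place of $C$. As $f\ge g+|\nabla g|^2$, Proposition~\ref{prop:lower} gives $\EE e^{-f}\le1$.

There remains the second pair with $\sigma r>1/4$. Integrating \eqref{eq:two-point} with respect to $\mu(dy)$ gives $f\ge2r^2\sigma^2-\sigma R$. By \eqref{eq:R},
\[
\log\EE e^{-f}\le-2r^2\sigma^2+\sigma\rho+2\sigma^2\le\sigma^2(-2r^2+4r\rho+2)=\sigma^2(2-20r)\le0.\qedhere
\]
\end{proof}

\begin{remark}
The constants in \cite[Corollary 4.4]{AS} are expressed through a number $M$ with $\PP(Z\le M)\ge3/4$, where $Z=|X-\EE X|$. Since $\Var Z\le1/\lambda$, Chebyshev's inequality gives $\EE Z\le M+2/\sqrt\lambda$. Hence $\|Z\|_2\le M+3/\sqrt\lambda$ and $r\le3M+19/\sqrt\lambda$. The cost $\theta_{C,D}$ decreases when $C$ grows or $D$ shrinks. So the second pair recovers that corollary, with $C=4(3M+19/\sqrt\lambda)^2$ for every $D\le\sqrt\lambda/20$.
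\end{remark}

\section{An example and two questions}\label{sec:example}

Adamczak and Strzelecki asked whether $C$ and $D$ can be chosen in terms of $\lambda$ alone \cite[Question 7.1]{AS}. They also asked whether \eqref{eq:P} implies
\begin{equation}\label{eq:lower-tail}
\PP\bigl(f(X)\le\Med f(X)-t\bigr)\le2e^{-c(\lambda)t},\qquad t>0,
\end{equation}
for all convex $1$-Lipschitz $f$, where $\Med$ is the median \cite[Question 7.3]{AS}. Both answers are negative. Let $\gamma_n$ be the standard Gaussian measure on $\RR^n$. The treatment of the mixture below adapts \cite[Proposition 5.3]{AS}, which in turn builds on \cite{CM}.

\begin{proposition}\label{prop:example}
For $n\ge4$ the measure $\mu=(1-\frac1n)\gamma_n+\frac1n\delta_0$ satisfies \eqref{eq:P} with $\lambda=1/2$. If it satisfies $\Tbar^+_{\theta_{C,D}}$, then
\begin{equation}\label{eq:obstruction}
\min\Bigl\{\frac k{16C},\frac{D\sqrt n}8\Bigr\}\le\log(k+1),\qquad k=1,\dots,n.
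\end{equation}
\end{proposition}

\begin{proof}
Let $f$ be convex with $I=\int|\nabla f|^2d\gamma_n<\infty$. The Gaussian Poincar\'e inequality gives $\Var_{\gamma_n}f\le I$. By Jensen's inequality and \eqref{eq:support},
\[
0\le\int f\,d\gamma_n-f(0)\le\int|\nabla f(x)|\,|x|\,d\gamma_n(x)\le\sqrt{nI}.
\]
Consequently,
\[
\Var_\mu f=\Bigl(1-\frac1n\Bigr)\Bigl[\Var_{\gamma_n}f+\frac1n\Bigl(\int f\,d\gamma_n-f(0)\Bigr)^2\Bigr]\le2\Bigl(1-\frac1n\Bigr)I\le2\,\EE|\nabla f|^2.
\]

Now let $\nu=(1-\frac kn)\mu+\frac kn\delta_0$. Its density with respect to $\mu$ is at most $1$ off the origin and at most $k+1$ at the origin, and $\nu(\{0\})\le2k/n$. Thus $H(\nu|\mu)\le\frac{2k}n\log(k+1)$.

Since $\EE|X|^2=n-1$ and $\Var|X|\le2$, we have $\EE|X|\ge\sqrt{n-3}\ge\sqrt n/2$. For any coupling of $X$ with $Y\sim\nu$ it follows that
\[
\EE|X-\EE(Y|X)|\ge\EE|X|-\EE|Y|=\frac kn\EE|X|\ge\frac k{2\sqrt n}.
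\]
The cost $\theta(x)$ is a convex increasing function of $|x|$, and it is at least $\min\{|x|^2/(2C),D|x|/2\}$. By Jensen's inequality,
\[
\cTbar_\theta(\nu|\mu)\ge\min\Bigl\{\frac{k^2}{8Cn},\frac{Dk}{4\sqrt n}\Bigr\}.
\]
Comparing this with the bound on $H(\nu|\mu)$ gives \eqref{eq:obstruction}.
\end{proof}

If $C$ is fixed, choose $k$ with $k>16C\log(k+1)$. Then \eqref{eq:obstruction} forces $D=O(n^{-1/2})$. If $D$ is fixed, the choice $k=n$ forces $C\ge n/(16\log(n+1))$ for large $n$. So no dimension-free pair exists. Moreover, the first pair in Proposition~\ref{prop:constants} has the optimal order in $n$, and the second is optimal up to a logarithmic factor.

Finally, for this measure $\Med|X|/\sqrt n\to1$ by the law of large numbers, whereas $\PP(|X|=0)=1/n$. Hence \eqref{eq:lower-tail} fails for $f(x)=|x|$ and $t=\Med|X|$ when $n$ is large.

\end{document}
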